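\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\lap}{\triangle}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Nesi-type bounds for multiphase composites in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper and lower bounds for the effective conductivity of a composite of any number of isotropic phases in any dimension, with no hypothesis on the geometry or on the fields. They contain the extension of Nesi's planar bounds to higher dimensions. We also remove the logarithmic loss from Silvestre's upper bound. When one phase is a void or an ideal conductor, the new bounds are exact in a range of volume ratios which we compute explicitly.
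\end{abstract}

\section{Introduction}
The Hashin-Shtrikman bounds \cite{HS} give the extreme conductivities of an isotropic mixture of two isotropic materials. With three or more materials they can be far from the truth. Milton \cite{Milton81} observed that the upper bound keeps depending on the best conductor after its volume ratio has been sent to zero. The same happens with the lower bound and the worst conductor.

In the plane, Nesi \cite{Nesi} found explicit bounds without this defect, using that the matrix of electric fields has nonnegative determinant. For three phases, one of them ideal, the optimal planar bound is known for all volume ratios; see Gibiansky and Sigmund \cite{GS} and Cherkaev \cite{Cherkaev}. Nesi's argument breaks down in three dimensions, where the determinant can change sign \cite{BMN}. Briane and Nesi \cite{BN} recovered his bound in space for composites whose fields satisfy a sign condition. Very recently, Cherkaev and Gibiansky \cite{CG} obtained a lower bound and matching structures for two conductors and an ideal conductor in space, for all volume ratios. Their bound rests on the conjecture that optimal fields are positive semidefinite.

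Less is known without such hypotheses. An early improvement of the three phase bounds is due to Talbot, Willis and Nesi \cite{TWN}. Liu \cite{Liu10,Liu11} studied when the Hashin-Shtrikman bounds are attained. Silvestre \cite{Sil} proved an upper bound in any dimension which has the correct limit as a phase disappears. It involves an unspecified constant and a logarithmic loss, and he left open the question of a corresponding lower bound. In this paper we show that Nesi's bounds hold, in a stronger form, for every composite in every dimension.

Let $Q$ be the unit cube of $\R^n$, $n\geq2$, and let $\sigma$ be a measurable $Q$-periodic conductivity. Integrals with no indicated domain are over $Q$, and infima and suprema of functions are essential ones. The effective tensor $A$ is given by
\[ \langle A\xi,\xi\rangle=\inf_{u\in H^1_{per}(Q)}\int\sigma|\xi+\nabla u|^2\dd x. \]
We estimate the quantities
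\[ \bar\sigma=\frac1n\tr A,\qquad \underline\sigma=\Big(\frac1n\tr A^{-1}\Big)^{-1} \]
in terms of the distribution function $F(t)=|\{\sigma>t\}|$. We always have $\underline\sigma\leq\bar\sigma$, and both are the effective conductivity if the composite is isotropic. We call a bound \emph{exact} if it equals the supremum (or infimum) over all coefficients with the given distribution.

Our main result is the following.

\begin{thm}\label{t:upper}
Let $\sigma\geq0$ be bounded. For every $S>0$,
\begin{equation}\label{e:upper}
\frac{\bar\sigma-S}{\bar\sigma+(n-1)S}\leq\int_{\{\sigma\leq S\}}\frac{\sigma-S}{\sigma+(n-1)S}\dd x+\int_{\{\sigma>S\}}\frac{\sigma-S}{\inf\sigma+(n-1)S}\dd x.
\end{equation}
\end{thm}

The choice $S=\sup\sigma$ gives the Hashin-Shtrikman bound. If $n=2$ and we weaken \eqref{e:upper} by writing $0$ in place of $\inf\sigma$, we get Nesi's upper bound.

In order to compare with \cite{Sil}, let
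\begin{gather*}
L=\Big(\int\frac{\dd x}{\sigma+(n-1)S}\Big)^{-1},\qquad H=L-(n-1)S,\\
\omega=\frac{\osc\sigma}{(\inf\sigma+(n-1)S)(\sup\sigma+(n-1)S)}.
\end{gather*}
The main theorem of \cite{Sil} is the inequality $\bar\sigma\leq H+C_nL^2\omega^2\int_S^\infty F(1-\log F)^2\dd t$. We prove that it holds without the logarithm. We write $\tilde H\leq H$ for the value of $H$ computed with $\min(\sigma,S)$ instead of $\sigma$.

\begin{thm}\label{t:nolog}
Let $\sigma\geq0$ be bounded. For every $S>0$,
\begin{align}
\bar\sigma&\leq\tilde H+\frac n{n-1}\int_S^\infty F(t)\dd t,\label{e:additive}\\
\bar\sigma&\leq H+37(n-1)L^2\omega^2\int_S^\infty F(t)\dd t.\label{e:nolog}
\end{align}
The constant $n/(n-1)$ in \eqref{e:additive} is the best possible.
\end{thm}

The proof of Theorem \ref{t:upper} also gives a lower bound, which answers the question in \cite{Sil}.

\begin{thm}\label{t:lower}
Let $\sigma$ take values in $(0,\infty]$, with $\inf\sigma>0$. For every $S>0$,
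\begin{equation}\label{e:lower}
\frac{S-\underline\sigma}{\underline\sigma+(n-1)S}\leq\int_{\{\sigma\geq S\}}\frac{S-\sigma}{\sigma+(n-1)S}\dd x+\int_{\{\sigma<S\}}\frac{S/\sigma-1}{1+(n-1)S/\sup\sigma}\dd x,
\end{equation}
where infinite values are understood as limits. In particular, Nesi's bound holds in any dimension:
\begin{equation}\label{e:nesi}
\frac1{\underline\sigma+(n-1)S}\leq\int\frac{\dd x}{\sigma+(n-1)\min(\sigma,S)}.
\end{equation}
\end{thm}

The next theorem identifies optimal bounds when one phase is degenerate.

\begin{thm}\label{t:exact}
Let $s$ be bounded with values in $\{0\}\cup[1,\infty)$, and assume that $\tau=\int s\dd x\in(0,1)$. The bounds \eqref{e:upper} and \eqref{e:lower} read
\[ \bar\sigma\leq S\,\frac{(n-1)\tau}{n-\tau}\quad\text{for }\sigma=Ss,\qquad\quad \underline\sigma\geq S\Big(\frac n\tau-n+1\Big)\quad\text{for }\sigma=S/s. \]
Each of them is exact if and only if
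\begin{equation}\label{e:range}
\int_{\{s>1\}}s\dd x\leq\lambda(\tau):=\tau(1-\tau)\Big(1-\frac\tau n\Big)^{n-2}.
\end{equation}
In that case they are approached by composites whose effective tensors converge to a multiple of the identity.
\end{thm}

Consider for example three phases $\sigma_1<\sigma_2<\sigma_3$ with volume ratios $\mu_1,\mu_2,\mu_3$. With $S=\sigma_2$, Theorem \ref{t:upper} says that
\begin{equation}\label{e:three}
\frac{\bar\sigma-\sigma_2}{\bar\sigma+(n-1)\sigma_2}\leq\frac{\mu_1(\sigma_1-\sigma_2)}{\sigma_1+(n-1)\sigma_2}+\frac{\mu_3(\sigma_3-\sigma_2)}{\sigma_1+(n-1)\sigma_2}.
\end{equation}
Without the last term this is the bound for two phases. The correction is of order $\mu_3$, compared with $\mu_3\log^2\mu_3$ in \cite{Sil}. If $\sigma_1=0$, then \eqref{e:three} is exact as soon as $\tau=\mu_2+\mu_3\sigma_3/\sigma_2<1$ and $\mu_3\sigma_3/\sigma_2\leq\lambda(\tau)$. If $\sigma_1>0$ and $\mu_3$ is small enough for the given ratio $\mu_1/\mu_2$, Proposition \ref{p:laminate} shows that the last term cannot be reduced below $(n-1)/n$ times its value.

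For $n=3$ and three phases with an ideal conductor, \eqref{e:nesi} is the bound of \cite{CG} with the multiplier of the determinant set to zero. In the range \eqref{e:range}, our results therefore establish the optimal value in their problem without their conjecture. We do not obtain the optimal bound for all volume ratios. In fact, for $n\geq3$ there are three phase composites with a void for which \eqref{e:upper} is not exact for any $S$ (Remark \ref{r:gap}).

Like \cite{Sil07,Liu10,Sil}, we build test fields from the Hessian of a scalar potential. In \cite{Sil} the potential solves a Poisson equation, and its Hessian is only controlled in BMO. Here it solves a Bellman equation, which keeps the Hessian in a convex cone, and a maximum principle bounds its trace. In this way the sign condition is imposed on the test field, and none is needed for the true field.

Section \ref{s:trivial} puts the upper and the lower bound in a common form. In section \ref{s:hs} we derive two identities from which the Hashin-Shtrikman bounds can be read off. We use them in section \ref{s:new} to prove the new bounds. Section \ref{s:exact} contains the proof of Theorem \ref{t:exact}. The maximum principle is proved in the appendix.

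\section{The trivial bounds}\label{s:trivial}
We treat two cases at once. In each of them we define a weight $s$, two numbers $\alpha,\beta$, a linear map $Y$ on symmetric matrices, and a space $\V$ of periodic $L^2$ matrix fields with mean zero.
\begin{itemize}
\item[(U)] $s=\sigma/S$, $(\alpha,\beta)=(n-1,1)$ and $Y(M)=M$. The space $\V$ consists of the fields whose rows are gradients.
\item[(L)] $s=S/\sigma$, $(\alpha,\beta)=(1,n-1)$ and $Y(M)=(\tr M)I-M$. The space $\V$ consists of the fields whose rows are divergence free.
\end{itemize}
In both cases $s\geq0$ is bounded, $\alpha+\beta=n$ and $\alpha\beta=n-1$. We write $M:M'=\tr(M^TM')$ and $|M|^2=M:M$, and we set
\begin{equation}\label{e:sbar}
\bar s=\frac1n\inf_{V\in\V}\int s|I+V|^2\dd x,\qquad m=\inf s.
\end{equation}
Then $\bar s=\frac1n\tr\mathcal A$, with $\mathcal A=A/S$ in case (U) and $\mathcal A=SA^{-1}$ in case (L). The latter is the dual variational principle \cite{MiltonBook}, which we take as the definition of $A^{-1}$ when $\sigma$ is unbounded. Thus $\bar s$ equals $\bar\sigma/S$ or $S/\underline\sigma$, and we always want to bound it from above.

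Jensen's inequality and the choice $V=0$ give the trivial bounds
\begin{equation}\label{e:trivial}
m\leq\bar s\leq\int s\dd x.
\end{equation}
Note also that $\bar s$ is nondecreasing as a function of $s$.

\section{The Hashin-Shtrikman bounds}\label{s:hs}
Given a periodic function $t\in L^2$ with mean $\bar t$, let $p$ be a periodic solution of $\lap p=t-\bar t$, and define
\[ N[t]=\frac{\bar t}nI+D^2p,\qquad Rt=\sqrt{\frac n{n-1}}\Big(N[t]-\frac tnI\Big). \]
We call $N[t]$ the \emph{Hessian field} with trace $t$. Let $P_k(M)$ be the $k$-th elementary symmetric function of the eigenvalues of $M$, and let $q(M)=2P_2(M)=(\tr M)^2-|M|^2$. We use the same letters for the associated symmetric multilinear forms. We need three standard facts.
\begin{itemize}
\item The operator $R$ annihilates constants and, by Plancherel's theorem,
\begin{equation}\label{e:plancherel}
\norm{Rt}_{L^2}=\norm{t-\bar t}_{L^2}\leq\norm t_{L^2}.
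\end{equation}
Moreover $q(N[t])=\frac{n-1}n(t^2-|Rt|^2)$, so that $\int q(N[t])\dd x=\frac{n-1}n\bar t^{\,2}$.
\item Each $P_k$ is a null Lagrangian. If $N_1,\dots,N_k$ are Hessian fields and all but at most two of them are bounded, then
\begin{equation}\label{e:null}
\int P_k(N_1,\dots,N_k)\dd x=P_k\Big(\int N_1\dd x,\dots,\int N_k\dd x\Big).
\end{equation}
\item If $N=N[t]$, the rows of $N$ are curl free and those of $tI-N$ are divergence free. Put $Y^*(M)=(\tr M)I-Y(M)$. In both cases, $Y(N)\in\frac{\beta\bar t}nI+\V$, while $Y^*(N)$ is orthogonal to $\V$ and has mean $\frac{\alpha\bar t}nI$.
\end{itemize}
A direct computation gives
\begin{equation}\label{e:Y}
Y^*(M):Y(M')=q(M,M'),\qquad|Y^*(M)|^2=\alpha(\tr M)^2-q(M).
\end{equation}

Let us introduce the functions
\[ \theta(s)=\frac{ns}{\alpha+\beta s}=1+\frac{\alpha(s-1)}{\alpha+\beta s},\qquad c(s)=\frac{\beta(\alpha+\beta s)}n. \]
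The function $\theta$ is increasing, with $\theta(0)=0$ and $\theta(1)=1$. Completing the square, for all numbers $s\geq0$ and $t$,
\begin{equation}\label{e:square}
\frac sn(n-\beta t)^2+\frac{\alpha\beta}nt^2=\alpha\theta(s)+c(s)(t-\theta(s))^2.
\end{equation}

Our test field is $X=I-Y(N)$, where $N=N[t]$ and $t$ is to be chosen. Splitting it into its scalar and traceless parts,
\begin{equation}\label{e:X}
|X|^2=\frac1n(n-\beta t)^2+\frac{\alpha\beta}n|Rt|^2.
\end{equation}
Together with \eqref{e:square}, this gives the pointwise identity
\begin{equation}\label{e:pointwise}
s|X|^2+q(N)=\alpha\theta(s)+c(s)\Big[(t-\theta(s))^2-(1-\theta(s))|Rt|^2\Big].
\end{equation}
Since $X\in(1-\beta\bar t/n)I+\V$, the definition \eqref{e:sbar} implies
\begin{equation}\label{e:D}
D:=\int s|X|^2\dd x-\frac{\bar s}n(n-\beta\bar t)^2\geq0.
\end{equation}
Applying \eqref{e:square} to the numbers $\bar s$ and $\bar t$, we obtain
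\begin{equation}\label{e:master}
\alpha\theta(\bar s)+c(\bar s)(\bar t-\theta(\bar s))^2+D=\int s|X|^2+q(N)\dd x.
\end{equation}
So the right hand side bounds $\alpha\theta(\bar s)$ whatever the mean of $t$ is. This will be important, because in the next section we will not know that mean.

If $s\leq1$, the choice $t=\theta(s)$ makes the bracket in \eqref{e:pointwise} nonpositive. We get $\theta(\bar s)\leq\int\theta(s)\dd x$. These are the Hashin-Shtrikman bounds, and the derivation is essentially that of \cite{Sil07,Liu10}.

\section{New bounds}\label{s:new}
Where $s>1$, the term with $|Rt|^2$ in \eqref{e:pointwise} has the wrong sign. We look for a function $t$ which keeps the bracket nonpositive where $s\leq1$, and for which $Rt$ is bounded. It is provided by the following lemma, whose proof is in the appendix.

\begin{lemma}\label{l:bellman}
Let $\mathcal B$ be a nonempty compact set of symmetric positive definite matrices with trace $n$. Let $a\in\R$ and let $f$ be periodic and Lipschitz. There is a continuous Hessian field $N$ such that
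\begin{equation}\label{e:bellman}
\min\Big\{\tr N-f,\ \min_{B\in\mathcal B}B:N-a\Big\}=0
\end{equation}
at every point, and
\begin{equation}\label{e:cap}
\tr N\leq\max(\sup f,a).
\end{equation}
\end{lemma}

The estimate \eqref{e:cap} is in the spirit of the Lewy-Stampacchia inequality for the obstacle problem. We pass to measurable data by the contraction argument which is usual under the Cordes condition.

\begin{cor}\label{c:fixed}
Let $0\leq k<1$, $a\in\R$ and $f\in L^\infty(Q)$. There is a unique $t\in L^2(Q)$ such that
\[ t=\max\{f,\ a+k|Rt|\}, \]
and it satisfies $t\leq\max(\sup f,a)$.
\end{cor}

\begin{proof}
By \eqref{e:plancherel}, the right hand side is a contraction of $L^2$. Hence there is a unique solution, and the solutions for two data satisfy $\norm{t-t'}_{L^2}\leq(1-k)^{-1}\norm{f-f'}_{L^2}$. By mollification, it suffices to prove the last assertion for smooth $f$.

Let $\mathcal B$ be the set of matrices $I-k\sqrt{n/(n-1)}\,M$ with $M$ symmetric, $\tr M=0$ and $|M|\leq1$. The eigenvalues of such an $M$ are at most $\sqrt{(n-1)/n}$, so $B\geq(1-k)I$ for $B\in\mathcal B$. Since $\min_{\mathcal B}B:N[t]=t-k|Rt|$, the trace of the field in Lemma \ref{l:bellman} solves our equation, and \eqref{e:cap} applies.
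\end{proof}

\begin{proof}[Proof of Theorems \ref{t:upper} and \ref{t:lower}]
Let $\tilde s=\min(s,1)$. We prove that
\begin{equation}\label{e:main}
\theta(\bar s)\leq\int\theta(\tilde s)\dd x+\frac\alpha{\alpha+\beta m}\int(s-1)^+\dd x.
\end{equation}
After subtracting $1$ and dividing by $\alpha$, this is \eqref{e:upper} in case (U) and \eqref{e:lower} in case (L). In case (L), replacing $m$ by $0$ and dividing by $nS$ gives \eqref{e:nesi}.

If $m\geq1$, then \eqref{e:trivial} gives $\theta(\bar s)-1\leq\frac\alpha{\alpha+\beta m}(\int s\dd x-1)$, which is \eqref{e:main}. If $m=0$, we replace $s$ by $\max(s,\varepsilon)$ and let $\varepsilon\to0$ at the end. So we assume $0<m<1$. Let $\theta_0=\theta(m)\in(0,1)$ and $f=\theta(\tilde s)\in[\theta_0,1]$. By Corollary \ref{c:fixed} there is a function $t$ with
\begin{equation}\label{e:choice}
t=\max\big\{f,\ \theta_0+\sqrt{1-\theta_0}\,|Rt|\big\},\qquad t\leq1.
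\end{equation}

We claim that $(t-f)^2\leq(1-f)|Rt|^2$. This is clear where $t=f$. At the other points $\theta_0\leq f<t\leq1$ and the maximum in \eqref{e:choice} is the second term. Therefore
\[ (t-f)\,\frac{t-f}{1-f}\leq(t-\theta_0)\,\frac{t-\theta_0}{1-\theta_0}=|Rt|^2, \]
which proves the claim. The identity \eqref{e:pointwise}, with $\tilde s$ in place of $s$, now gives
\begin{equation}\label{e:good}
\tilde s|X|^2+q(N)\leq\alpha\theta(\tilde s)\qquad\text{a.e. in }Q.
\end{equation}

Where $s\geq1$ we have $f=1$. There \eqref{e:choice} forces $t=1$ and $|Rt|^2\leq1-\theta_0$. By \eqref{e:X},
\begin{equation}\label{e:bounded}
|X|^2\leq\frac{\alpha^2+\alpha\beta(1-\theta_0)}n=\frac{\alpha^2}{\alpha+\beta m}\qquad\text{a.e. in }\{s\geq1\}.
\end{equation}
We write $s=\tilde s+(s-1)^+$ in the right hand side of \eqref{e:master}, apply \eqref{e:good} and \eqref{e:bounded}, and obtain \eqref{e:main}.
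\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nolog}]
We work in case (U). Recall that $\int_S^\infty F\dd t=\int(\sigma-S)^+\dd x$.

We start with \eqref{e:additive}. If $m\geq1$, then $\tilde H=S$ and it follows from \eqref{e:trivial}. Otherwise we may assume $0<m<1$ as before, and we keep the choice \eqref{e:choice}. The number $s^*=\tilde H/S$ satisfies $\theta(s^*)=\int\theta(\tilde s)\dd x$. We integrate \eqref{e:good} and apply \eqref{e:square} to $s^*$ and $\bar t$, to find $\int\tilde s|X|^2\dd x\leq\frac{s^*}n(n-\bar t)^2$. By \eqref{e:D} and \eqref{e:bounded},
\[ \frac{\bar s-s^*}n(n-\bar t)^2\leq(n-1)\int(s-1)^+\dd x. \]
Since $\bar t\leq1$, this proves \eqref{e:additive}. The optimality of the constant is shown in Remark \ref{r:constant}.

We turn to \eqref{e:nolog}. Let $h=(\sigma+(n-1)S)^{-1}$, so that $\omega=\osc h$. If $\sup h>2\inf h$, then $L\omega\geq\omega/\sup h>1/2$, and \eqref{e:nolog} follows from \eqref{e:additive}. Assume from now on that $\sup h\leq2\inf h$. In this case we use the test field of \cite{Sil}, which is $N=N[nLh]\in I+\V$. Integrating the identity
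\[ \sigma|N|^2+Sq(N)=nL^2h+n(n-1)L^2(\sigma-S)|Rh|^2, \]
we get $\bar\sigma\leq H+(n-1)L^2\int(\sigma-S)|Rh|^2\dd x$. It remains to prove
\begin{equation}\label{e:cubic}
\int(\sigma-S)|Rh|^2\dd x\leq37\omega^2\int(\sigma-S)^+\dd x.
\end{equation}
The logarithm in \cite{Sil} appears after the negative part of the integrand is discarded. We keep it, and use it to absorb the large values of $Rh$.

We may assume $\omega>0$ and $S<\sup\sigma$. Let
\[ S'=\max(S,\inf\sigma),\qquad h'=(S'+(n-1)S)^{-1},\qquad w=S'-\sigma,\qquad g=h-h'=hh'w. \]
Then $Rg=Rh$ and $|g|\leq\omega$. Since $\sup|w|\leq\omega/(h'\inf h)$ and $|g|\leq h'|w|\sup h$, we have
\begin{equation}\label{e:gw}
g^2\sup|w|\leq2\omega^2|w|.
\end{equation}
We apply Corollary \ref{c:fixed} with $f=-g^+$, $a=-2\omega$, $k=1/2$, and call the solution $-u$. Thus
\[ u=\min\{g^+,\ 2\omega-\tfrac12|Ru|\}\geq0. \]
In particular $|Ru|\leq4\omega$, and $u=0$ where $g\leq0$. Where $u<g^+$, we have $u\geq\frac{g^+}{2\omega}u=g^+-\frac{g^+}{4\omega}|Ru|$. Hence the remainder $v=g-u$ satisfies
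\[ v^2\leq(g^-)^2+\frac{(g^+)^2}{16\omega^2}|Ru|^2\leq(g^-)^2+\frac{(g^+)^2}{8\omega^2}|Rg|^2+\frac18|Rv|^2. \]
We integrate and use \eqref{e:plancherel} to obtain
\[ \int|Rv|^2\dd x\leq\frac87\int(g^-)^2\dd x+\frac1{7\omega^2}\int(g^+)^2|Rg|^2\dd x. \]
Now $|Rg|^2\leq32\omega^2+2|Rv|^2$, so \eqref{e:gw} gives
\[ \int w^-|Rg|^2\dd x\leq\Big(32+\frac{32}7\Big)\omega^2\int w^-\dd x+\frac47\int w^+|Rg|^2\dd x. \]
This implies \eqref{e:cubic} with $S'$ in place of $S$ in the two weights. To finish, we add the inequality $(S'-S)\int|Rh|^2\dd x\leq(S'-S)\omega^2$ and note that $(\sigma-S)^+=(\sigma-S')^++S'-S$.
\end{proof}

\begin{remark}
The splitting $g=u+v$ takes the place of a Calder\'on-Zygmund decomposition. A different decomposition, based on an obstacle problem, is used in a similar role in \cite{OSS}.
\end{remark}

\section{Exactness of the new bounds}\label{s:exact}
When $m=0$, the proof above suggests looking for a Hessian field which has trace one in the phase $s=1$, and rank at most one in the other phases. We construct it by lamination. Structures with such fields are known for $n=2$ \cite{GS,Cherkaev} and, with an ideal conductor, for $n=3$ \cite{CG}.

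Let $\Pi_k$ denote any diagonal projection of rank $k$. Given a matrix $x\Pi_k$ with $0<kx<1$, we replace its nonzero entries, one at a time and independently, by $1/k$ with probability $kx$ and by $0$ otherwise. Each replacement preserves the mean and changes a single diagonal entry. The outcome is a matrix $\Pi_j/k$. If $j=0$ or $j=k$ we stop, and otherwise we repeat the procedure. Starting from $\frac\tau nI$, with $0<\tau<1$, we arrive after finitely many steps at a random matrix $M_\tau$ which is either $0$ or of the form $\Pi_k/k$.

\begin{lemma}\label{l:prob}
The matrix $M_\tau$ is nonzero with probability $\tau$, and it has rank one with probability $\lambda(\tau)$.
\end{lemma}

\begin{proof}
The first statement holds because $\tr M_\tau\in\{0,1\}$ has mean $\tau$. For the second, we show by induction that the process started at $x\Pi_k$ ends with rank one with probability $y(1-y)(1-x)^{k-2}$, where $y=kx$. For $k=1$ this is $x$, as it should be. For $k\geq2$ the probability is
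\begin{align*}
&\sum_{j=1}^{k-1}\binom kjy^j(1-y)^{k-j}\,\frac jk\Big(1-\frac jk\Big)\Big(1-\frac1k\Big)^{j-2}\\
&\qquad=y(1-y)\sum_{j=1}^{k-1}\binom{k-2}{j-1}(y-x)^{j-1}(1-y)^{k-1-j}=y(1-y)(1-x)^{k-2}.\qedhere
\end{align*}
\end{proof}

The following proposition is a converse of \eqref{e:main}, with the last coefficient squared. In case (U) that coefficient is at least $(n-1)/n$, and in both cases it equals one if $m=0$.

\begin{prop}\label{p:laminate}
Let $0\leq m<1$ and $s=m+(1-m)z$, where $z$ is bounded with values in $\{0\}\cup[1,\infty)$. Assume that $\tau=\int z\dd x\in(0,1)$ and $\kappa:=\int_{\{z>1\}}z\dd x\leq\lambda(\tau)$. Then, over all weights with the distribution of $s$,
\begin{equation}\label{e:converse}
\sup\theta(\bar s)\geq\int\theta(\tilde s)\dd x+\Big(\frac\alpha{\alpha+\beta m}\Big)^2\int(s-1)^+\dd x.
\end{equation}
The same holds with the harmonic mean of the eigenvalues of $\mathcal A$ in place of $\bar s$.
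\end{prop}

\begin{proof}
Let $\nu$ be the distribution of $z$ and $\lambda=\lambda(\tau)$. We add one step to the process. If $M_\tau$ has rank one, we multiply it by an independent random number with law
\[ \frac1\lambda\Big(\nu|_{(1,\infty)}+(\lambda-\kappa)\delta_1+\big(\kappa-\nu((1,\infty))\big)\delta_0\Big). \]
This is a probability measure with mean one. By Lemma \ref{l:prob}, the trace of the final matrix $M$ has law $\nu$. Moreover $q(M)=0$ unless $\tr M=1$, and $M=0$ if $\tr M=0$.

We realize the process with a Hessian field in the usual way. To split the $i$-th entry in a box where the field is constant, we add $\varepsilon^2\chi(x)\varphi(x_i/\varepsilon)$ to the potential. Here $\varphi$ is periodic, $\varphi''$ is monotone on a period and has the law of the increment, and $\chi$ is a cutoff function equal to one on a slightly smaller box made of whole periods. The Hessian changes by $\chi\varphi''e_i\otimes e_i+O(\varepsilon)$, with no error in the smaller box. Before the last step the increments take two values, so we can iterate on finitely many boxes. For each $\delta>0$ we obtain a Hessian field $K$ with mean $\frac\tau nI$, bounded by a constant depending only on $n$ and $\sup z$, and a set $G$ with $|G|\geq1-\delta$, such that the distribution of $K$ on $G$ is dominated by the law of $M$.

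Let $s'=m+(1-m)\tr K$ in $G$ and $s'=1$ elsewhere. The field $Z=mI+(1-m)Y^*(K)$ is orthogonal to $\V$. Its mean is $jI$, where $nj=\alpha a+\beta m$ and $a=\int s\dd x$. By \eqref{e:Y}, in $G$ we have $|Z|^2=\alpha s'^2+\beta m^2-(1-m)^2q(K)$. Since $q(K)=0$ there unless $s'=1$, and $s'\in\{m\}\cup[1,\infty)$, it follows that
\[ \frac{|Z|^2}{s'}\leq\alpha s'+\beta m\big(1+m-s'+(s'-1)^+\big)-(1-m)^2q(K)\qquad\text{in }G. \]
Where $s'=0$ we have $Z=0$, and the left hand side is understood as zero. Using $(1-m)^2\int q(K)\dd x=\frac{\alpha\beta}n(a-m)^2$, we get
\[ \mathcal E:=\int\frac{|Z|^2}{s'}\dd x\leq j\big(n-\beta(a-m)\big)+\beta m\int(s-1)^+\dd x+O(\delta). \]

Let $\mathcal A'$ be the tensor corresponding to $s'$. For a unit vector $\xi$, the product of $Z\xi$ with any admissible field of mean $\xi$ has integral $j$. By the Cauchy-Schwarz inequality, $j^2\leq\langle\mathcal A'\xi,\xi\rangle\int|Z\xi|^2/s'\dd x$. Summing over a basis of eigenvectors, the harmonic mean $\hat s$ of the eigenvalues of $\mathcal A'$ satisfies $1/\hat s\leq\mathcal E/(nj^2)$. Therefore
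\[ \frac n{\theta(\hat s)}=\frac\alpha{\hat s}+\beta\leq\frac{\alpha+\beta m}j+\frac{\alpha\beta m}{nj^2}\int(s-1)^+\dd x+O(\delta). \]
The inequality $1/(x+y)\geq1/x-y/x^2$ gives
\[ \theta(\hat s)\geq\frac{\alpha a+\beta m}{\alpha+\beta m}-\frac{\alpha\beta m}{(\alpha+\beta m)^2}\int(s-1)^+\dd x-O(\delta). \]
Because $s\in\{m\}\cup[1,\infty)$, the first term equals the right hand side of \eqref{e:main}. So the whole expression is the right hand side of \eqref{e:converse}, up to $O(\delta)$.

It remains to correct the distribution. Note that $\nu(\{1\})=\tau-\kappa>0$. We carry out the construction for $(1-\eta)\nu+\eta\delta_0$, which satisfies the hypothesis because $\lambda(\tau)/\tau$ is decreasing, and we take $\delta=\eta\,\nu(\{1\})$. Then on $(m,\infty)$ the distribution of $s'$ is dominated by that of $s$. We obtain exactly the distribution of $s$ by raising $s'$ on a part of $\{s'=m\}$, which can only increase $\mathcal A'$. Letting $\eta\to0$ finishes the proof.
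\end{proof}

To prove that \eqref{e:range} is necessary, we show that nearly optimal fields are nearly positive semidefinite, and then we use null Lagrangians of higher degree. Liu \cite{Liu10,Liu11} followed this plan for fields attaining the Hashin-Shtrikman bound. Since we deal with sequences, we need a maximum principle in integral form.

\begin{lemma}\label{l:convex}
Let $t\in L^2$, $t\leq1$, and $N=N[t]$. For every symmetric positive definite $B$ with trace $n$,
\[ \int\big((B:N)^-\big)^2\dd x\leq n\int(1-t)(B:N)^-\dd x. \]
\end{lemma}

\begin{proof}
By mollification we may assume that $t$ is smooth. Let $N'$ be given by Lemma \ref{l:bellman} with $\mathcal B=\{B\}$, $a=0$ and $f=t$, and let $v=\tr N'-t$. Then $0\leq v\leq1-t$, $B:N'\geq0$ and $v\,(B:N')=0$. The function $w=B:(N'-N)=B:N[v]$ is obtained from $v$ by a Fourier multiplier with values in $[0,n]$. Since $(B:N)^-\leq|w|$,
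\[ \int\big((B:N)^-\big)^2\dd x\leq n\int vw\dd x=-n\int v\,(B:N)\dd x\leq n\int(1-t)(B:N)^-\dd x.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Here $m=0$ and \eqref{e:main} says $\theta(\bar s)\leq\tau$, which gives the two stated bounds. If \eqref{e:range} holds, they are exact by Proposition \ref{p:laminate}. Along the sequence constructed there, the harmonic and arithmetic means of the eigenvalues of $\mathcal A$ have the same positive limit, so $\mathcal A$ converges to a multiple of the identity.

Conversely, suppose that $\theta(\bar s)\to\tau$ along a sequence of weights with the given distribution. We omit the index of the sequence. Take numbers $k\in[1/2,1)$ converging to $1$, and use Corollary \ref{c:fixed} to solve
\[ t=\max\{1_{\{s>0\}},\ k|Rt|\},\qquad0\leq t\leq1. \]
The fields $N=N[t]$ are uniformly bounded. In $\{s>0\}$ we have $t=1$, so $X=Y^*(N)$ and $|X|^2=\alpha-q(N)$. Then \eqref{e:master} becomes
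\[ c(\bar s)(\bar t-\theta(\bar s))^2+D+\int(s-1)q(N)\dd x=\alpha(\tau-\theta(\bar s))\to0. \]
We have $q(N)\leq0$ where $s=0$, and $q(N)\geq1-k^{-2}$ where $s\geq1$. So the negative part of $(s-1)q(N)$ tends to zero uniformly, and
\begin{equation}\label{e:limits}
\bar t\to\tau,\qquad D\to0,\qquad\int|(s-1)q(N)|\dd x\to0.
\end{equation}

We show next that $(s-1)N$ is close to the Hessian field $W=N[s-t]$. This field is bounded in $L^2$ and its mean tends to zero. Since \eqref{e:D} remains true if we add to $X$ any multiple of $V\in\V$, we have $(\int sX:V\dd x)^2\leq D\int s|V|^2\dd x$. We take $V=Y(W)-\int Y(W)\dd x$ and use \eqref{e:Y} to get $\int s\,q(N,W)\dd x\to0$. By \eqref{e:null}, the integrals of $q(W)$ and $q(N,W)$ also tend to zero. The field $W-(s-1)N$ is traceless because $st=s$. Hence
\[ \int|W-(s-1)N|^2\dd x=-\int\Big(q(W)-2(s-1)q(N,W)+(s-1)^2q(N)\Big)\dd x\to0. \]
Using \eqref{e:null} again, with $P_3=0$ if $n=2$, we conclude that
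\begin{equation}\label{e:P3}
\int(s-1)^2P_3(N)\dd x=\int P_3(W,W,N)\dd x+o(1)\to0.
\end{equation}

Along a subsequence, the joint distribution of $(s,N)$ converges weakly to a compactly supported probability measure $\pi$ on pairs $(s,M)$. Its first marginal is the given distribution. Almost everywhere for $\pi$, we have $\tr M\geq0$, $\tr M=1$ if $s>0$, and, by \eqref{e:limits}, $q(M)=0$ if $s\neq1$.

If $q(M)=0$ and $\tr M\geq0$, then $\tr M=|M|$, and Newton's identity gives $3P_3(M)=\tr(M^3)-|M|^3\leq0$. Equality holds only when $M\geq0$ and $M$ has rank at most one. By \eqref{e:P3}, this is the case $\pi$-a.e.\ in $\{s\neq1\}$. In particular $(1-\tr M)(B:M)^-=0$ $\pi$-a.e.\ for every positive definite $B$. Passing to the limit in Lemma \ref{l:convex} for a countable dense set of matrices $B$, we find that $M\geq0$ $\pi$-a.e.

Let $\Phi$ be the linear combination of $P_2,\dots,P_n$ such that $\Phi(\Pi_l/l)=1$ for $l=2,\dots,n$. It exists because these conditions form a triangular system with nonzero diagonal. It vanishes on matrices of rank at most one. On diagonal matrices it is affine in each entry, so its mean is preserved by the splitting process. By Lemma \ref{l:prob},
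\[ \Phi\big(\tfrac\tau nI\big)=\tau-\lambda(\tau). \]
We claim that $\Phi\leq1$ on $\{M\geq0,\ \tr M=1\}$. For $n=3$ this is Schur's inequality, and the general case follows from a well known argument. Take a maximizer of least rank. As a function of two of its nonzero eigenvalues, $\Phi=c_0+c_1(x+y)+c_2xy$. We must have $c_2>0$, since otherwise $(x+y,0)$ would give a maximizer of lower rank. Then $x=y$ by maximality. So the maximizer has the eigenvalues of some $\Pi_l/l$, and the claim follows.

We have shown that $\Phi(M)\leq1_{\{s=1\}}$ $\pi$-a.e. By \eqref{e:null} and \eqref{e:limits},
\[ \tau-\lambda(\tau)=\int\Phi(M)\dd\pi\leq|\{s=1\}|=\tau-\int_{\{s>1\}}s\dd x, \]
which is \eqref{e:range}.
\end{proof}

\begin{remark}\label{r:constant}
Take three phases $0<1<\sigma_3$ and $S=1$, and let $\psi(x)=(n-1)x/(n-x)$. For fixed $\mu_2\in(0,1)$ and small $\mu_3$, Theorem \ref{t:exact} gives $\sup\bar\sigma=\psi(\mu_2+\sigma_3\mu_3)$, whereas $\tilde H=\psi(\mu_2+\mu_3)$. So the constant in \eqref{e:additive} cannot be smaller than $\psi'(\mu_2)$, which tends to $n/(n-1)$ as $\mu_2\to1$.
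\end{remark}

\begin{remark}\label{r:gap}
For the same three phases, let $\kappa=\sigma_3\mu_3$ and $\tau=\mu_2+\kappa<1$. Suppose that $\lambda(\tau)<\kappa\leq\tau(1-\tau)$, which is possible precisely when $n\geq3$. Then \eqref{e:upper} is not exact for any $S$. Since it is not exact for $S=1$, it suffices to check that the value $\bar\sigma=\psi(\tau)$ satisfies it for every $S$. This amounts to
\[ \frac\tau{\tau+(n-\tau)S}\leq\int\frac\sigma{\min(\sigma,S)+(n-1)S}\dd x. \]
For $S\leq1$ the right hand side is $\tau/(nS)$ and the inequality is clear. For $S\geq1$ the right hand side is at least
\[ \frac{\mu_2}{1+(n-1)S}+\frac\kappa{nS}\geq\frac{\tau^2}{n\tau S-\mu_2(S-1)}, \]
by the Cauchy-Schwarz inequality, and we conclude because $\mu_2\geq\tau^2$. We do not know the optimal bound in this range.
\end{remark}

\section{Appendix: The proof of Lemma \ref{l:bellman}}
We use the following known result. The existence of a viscosity solution is the solvability of the periodic cell problem \cite{Evans}. Its regularity follows from the Evans-Krylov theorem and Caffarelli's $C^{2,\gamma}$ estimate \cite[Theorems 6.6 and 8.1]{CC}.

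\begin{lemma}\label{l:cell}
Let $\mathcal F(M,x)$ be uniformly elliptic and concave in $M$, periodic in $x$, and such that $|\mathcal F(M,x)-\mathcal F(M,y)|\leq C|x-y|$. Then there are a constant $b$ and a periodic function $p\in C^2$ such that $\mathcal F(D^2p,x)=-b$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:bellman}]
The operator
\[ \mathcal F(M,x)=\min\Big\{\tr M-f(x),\ \min_{B\in\mathcal B}B:M-a\Big\} \]
satisfies the hypotheses of Lemma \ref{l:cell}. Since every $B$ has trace $n$, we have $\mathcal F(M+\frac bnI,x)=\mathcal F(M,x)+b$. Thus $N=\frac bnI+D^2p$ solves \eqref{e:bellman}.

Let $t=\tr N$ and $T=\max(\sup f,a)$. We denote by $p_\varepsilon$, $N_\varepsilon$, $t_\varepsilon$ the images of $p$, $N$, $t$ under $(1-\varepsilon\lap)^{-1}$. This operator is the convolution with a probability density. So the inequality $B:N\geq a$ implies $B:N_\varepsilon\geq a$ for every $B\in\mathcal B$. From $p_\varepsilon-p=\varepsilon\lap p_\varepsilon=\varepsilon(t_\varepsilon-b)$, we see that $t_\varepsilon\in C^2$ and
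\[ \varepsilon D^2t_\varepsilon=N_\varepsilon-N. \]

Consider a point where $t_\varepsilon>T$. By \eqref{e:bellman}, there are two possibilities at that point. If $t=f$, then $\varepsilon\lap t_\varepsilon=t_\varepsilon-f>0$. If $B:N=a$ for some $B\in\mathcal B$, then $\varepsilon B:D^2t_\varepsilon=B:N_\varepsilon-a\geq0$. Hence, in the open set $\{t_\varepsilon>T\}$, the function $t_\varepsilon$ is a classical subsolution of a linear uniformly elliptic equation with coefficients in $\mathcal B\cup\{I\}$.

Suppose that this set is not empty. Then it contains the points where the periodic function $t_\varepsilon$ attains its maximum. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, which requires no regularity of the coefficients, $t_\varepsilon$ is a constant larger than $T$. Then $t=t_\varepsilon-\varepsilon\lap t_\varepsilon$ is the same constant and $N=\frac tnI$. This gives $\mathcal F(N,x)=\min(t-f,t-a)>0$, contradicting \eqref{e:bellman}.

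Therefore $t_\varepsilon\leq T$ for every $\varepsilon>0$, and \eqref{e:cap} follows by letting $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMN} M. Briane, G. W. Milton and V. Nesi. Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity. \emph{Arch. Ration. Mech. Anal.}, 173:133--150, 2004.
\bibitem{BN} M. Briane and V. Nesi. Is it wise to keep laminating? \emph{ESAIM Control Optim. Calc. Var.}, 10:452--477, 2004.
\bibitem{CC} L. A. Caffarelli and X. Cabr\'e. \emph{Fully nonlinear elliptic equations}. AMS Colloquium Publications 43, 1995.
\bibitem{Cherkaev} A. Cherkaev. Bounds for effective properties of multimaterial two-dimensional conducting composites. \emph{Mech. Mater.}, 41:411--433, 2009.
\bibitem{CG} A. Cherkaev and L. Gibiansky. Optimal isotropic three-material conducting composites with an ideal conductor, in the plane and in space. Bounds and optimal structures. arXiv:2611.29235, 2026.
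\bibitem{Evans} L. C. Evans. Periodic homogenisation of certain fully nonlinear partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 120:245--265, 1992.
\bibitem{GS} L. V. Gibiansky and O. Sigmund. Multiphase composites with extremal bulk modulus. \emph{J. Mech. Phys. Solids}, 48:461--498, 2000.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, second edition, 1983.
\bibitem{HS} Z. Hashin and S. Shtrikman. A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.}, 33:3125--3131, 1962.
\bibitem{Liu10} L. P. Liu. Hashin-Shtrikman bounds and their attainability for multi-phase composites. \emph{Proc. R. Soc. A}, 466:3693--3713, 2010.
\bibitem{Liu11} L. P. Liu. New optimal microstructures and restrictions on the attainable Hashin-Shtrikman bounds for multiphase composite materials. \emph{Phil. Mag. Lett.}, 91:473--482, 2011.
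\bibitem{Milton81} G. W. Milton. Concerning bounds on the transport and mechanical properties of multicomponent composite materials. \emph{Appl. Phys. A}, 26:125--130, 1981.
\bibitem{MiltonBook} G. W. Milton. \emph{The theory of composites}. Cambridge University Press, 2002.
\bibitem{Nesi} V. Nesi. Bounds on the effective conductivity of two-dimensional composites made of $n\geq3$ isotropic phases in prescribed volume fraction: the weighted translation method. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 125:1219--1239, 1995.
\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068, 2026.
\bibitem{Sil07} L. Silvestre. A characterization of optimal two-phase multifunctional composite designs. \emph{Proc. R. Soc. A}, 463:2543--2556, 2007.
\bibitem{Sil} L. Silvestre. Upper bounds for multiphase composites in any dimension. arXiv:1010.2278, 2010.
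\bibitem{TWN} D. R. S. Talbot, J. R. Willis and V. Nesi. On improving the Hashin-Shtrikman bounds for the effective properties of three-phase composite media. \emph{IMA J. Appl. Math.}, 54:97--107, 1995.
\end{thebibliography}
\end{document}
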